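\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\MEC}{\textsc{Minimum Edge Count}}
\newcommand{\NP}{\textsf{\textup{NP}}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\defproblem}[3]{%
  \begin{center}\fbox{\begin{minipage}{.93\textwidth}
  \textsc{#1}\\[3pt]
  \begin{tabular}{@{}p{1.8cm}p{.82\textwidth}@{}}
  \emph{Input:} & #2\\ \emph{Question:} & #3
  \end{tabular}\end{minipage}}\end{center}}

\title{Jacobian Scarcity Can Be Exploited up to a Factor of the Depth,\\ and No Further}
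\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jacobian of a computational graph is called scarce if it has fewer degrees of freedom than entries. Since the work of Griewank in 2003, a goal of algorithmic differentiation has been to turn scarcity into small graphs, and hence into cheap Jacobian-vector products. We determine, in terms of the depth of the graph, how far this is possible. If a graph of depth~$L$ has a Jacobian with~$d$ degrees of freedom, then a representation with at most~$Ld$ arcs can be found with polynomially many arithmetic operations. Our main result is that~$\Omega(Ld)$ arcs can be necessary, even if the new graph and its labels are arbitrary. In particular, for some~$c>0$ there are graphs with~$m$ arcs and only~$O(m^{1-c})$ degrees of freedom that cannot be compressed by more than a constant factor. This bound is unconditional. We also show that \MEC{} is \NP-hard to approximate within~$n^{1/5-\varepsilon}$ on graphs of depth five, under both vertex and edge elimination. Previously, the problem was known to be \textsf{APX}-hard under vertex elimination, and its complexity under edge elimination was open.
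\end{abstract}

\section{Introduction}

Many numerical methods access a Jacobian only through its products with vectors, and need many such products at the same point. \emph{Algorithmic differentiation} supplies them directly from a program for the underlying function; see the textbook by Griewank and Walther~\cite{GW08}. The program is described by its \emph{computational graph}, a directed acyclic graph (DAG)~$D=(S\uplus I,A)$. The set~$S$ consists of the sources and sinks, which stand for inputs and outputs, and the internal vertices~$I$ stand for intermediate values. Each arc~$e$ is labeled with a local partial derivative~$x_e$. By Bauer's formula~\cite{Bauer74}, the entry of the Jacobian for a source~$s$ and a sink~$t$ is
\begin{equation}\label{eq:bauer}
  J_D(x)_{t,s}=\sum_{P\text{ an $s$--$t$ path}}\ \prod_{e\in P}x_e .
\end{equation}
One pass over the arcs multiplies~$J_D(x)$ by a vector. It therefore pays to replace~$D$ by a graph that has the same Jacobian and fewer arcs. Throughout, we work in the \emph{structural} setting, where the labels are mutually independent.

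The usual way to shrink the graph is elimination. Let~$v$ be an internal vertex. The \emph{front elimination} of an arc~$(u,v)$ adds~$x_{(u,v)}x_{(v,w)}$ to the label of~$(u,w)$ for every out-neighbor~$w$ of~$v$, creating this arc if necessary, and then deletes~$(u,v)$. The \emph{back elimination} of an arc~$(v,w)$ makes the same update for every in-neighbor~$u$ of~$v$, and then deletes~$(v,w)$. If~$v$ is left without in-neighbors or without out-neighbors, it is removed. These two operations are the \emph{edge eliminations}~\cite{Naumann02}. A \emph{vertex elimination} front-eliminates all arcs entering~$v$. None of these operations changes the Jacobian, and each kind of elimination gives a version of the following problem.

\defproblem{Minimum Edge Count}
{A DAG~$D$ and an integer~$k$.}
{Can~$D$ be turned into a graph with at most~$k$ arcs by a sequence of eliminations?}

Several works study reduction rules and heuristics for this problem and its variants~\cite{GV05,LSU12,LU08,MN12}, and its complexity appears in a recent list of open problems~\cite{Aksoy23}. Under vertex elimination, Bentert, Crane, Drange, Mizutani, and Sullivan~\cite{BCDMS25} proved it \NP-complete, and Crane et al.~\cite{Crane26} proved it \textsf{APX}-hard. Bentert et al.\ ask about edge elimination and about approximability.

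\bigskip
\MEC{} grew out of a more basic question. As the labels vary, the matrices~$J_D(x)$ sweep out a set whose dimension, written~$\dim(D)$, may be far below the number of entries. Griewank~\cite{Griewank03} called this \emph{scarcity}. It includes sparsity and low rank as special cases. A sparse matrix or a matrix of low rank can be applied to a vector at a cost proportional to its number of degrees of freedom, and one would like the same for every scarce Jacobian. Further graph transformations, such as rerouting and normalization, have been developed with this aim~\cite{GV05,GW08,LU08}.

To find out whether the aim is attainable at all, we allow every transformation. A \emph{representation} of a matrix~$M$ is any labeled DAG, with distinct designated vertices for the columns and rows of~$M$, in which the path sums~\eqref{eq:bauer} between these vertices are the entries of~$M$. In other words, it is a linear circuit for~$M$. Let~$\size(M)$ be the least number of arcs in a representation of~$M$, and let
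\[
  \rep(D)=\max_{x\in\RR^A}\size(J_D(x)).
\]
Here the new graph and its labels may depend on~$x$ in any way, and finding them is free. As in \MEC{}, all arcs are counted; we do not consider the variant in which arcs labeled~$\pm1$ cost nothing. Counting parameters gives~$\rep(D)\ge\dim(D)$. The question is whether~$\rep(D)=O(\dim(D))$ always holds. To our knowledge, no unbounded gap between the two quantities was known.

\paragraph*{Our Results.}
We show that the largest ratio~$\rep(D)/\dim(D)$ among DAGs of depth~$L$ is~$\Theta(L)$. The main part is the lower bound (\cref{thm:lower}). It holds for graphs of size polynomial in~$L$ and for almost all of their labelings. Hence, the cost of a Jacobian-vector product can exceed the number of degrees of freedom by a polynomial factor, whatever transformations are used. The matching upper bound (\cref{thm:upper}) comes from a simple algorithm that only deletes and relabels arcs.

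Eliminations fare much worse than this algorithm. On DAGs of depth five, \MEC{} is \NP-hard to approximate within~$n^{1/5-\varepsilon}$ under vertex elimination (\cref{thm:vertex}) and under edge elimination (\cref{thm:edge}). Moreover, even an optimal sequence of edge eliminations can leave~$\Omega(n^{1/5})$ times as many arcs as our algorithm (\cref{prop:separation}).

\section{Preliminaries and Basic Observations}

We first fix our terminology and then collect three facts for later use.

\paragraph*{Notation.}
We write~$[k]=\{1,\dots,k\}$. The letters~$n$ and~$m$ stand for the numbers of vertices and arcs of the DAG under discussion. Its \emph{depth} is the largest number of arcs on a path. The \emph{weight} of a path is the product of its labels, and the \emph{path sum} from~$u$ to~$v$ is the total weight of all $u$--$v$ paths. The restriction of a vector~$z$ to a set~$Z$ of coordinates is~$z|_Z$. We write~$D_X$ for the graph left by the vertex eliminations of a set~$X\subseteq I$. For~$u,v\notin X$, it contains the arc~$(u,v)$ exactly if~$D$ has a $u$--$v$ path whose inner vertices all lie in~$X$~\cite{Crane26}.

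\paragraph*{Dimension.}
The \emph{Zariski closure} of a set~$Y\subseteq\RR^k$ is the common zero set of all polynomials that vanish on~$Y$. It contains the Euclidean closure of~$Y$, and taking it commutes with finite unions. We define~$\dim(D)$ as the maximum, over all~$x$, of the rank of the derivative of the polynomial map~$x\mapsto J_D(x)$. It is standard that this maximum rank equals the dimension of the Zariski closure of the image.

\paragraph*{Fundamental Observations.}
The first fact consists of two ways of bounding the dimension.

\begin{proposition}\label{prop:dim}
Let~$D$ be a DAG.
\begin{enumerate}
\item[(a)] We have~$\dim(D)\le\rep(D)$, and every elimination sequence leaves at least~$\rep(D)$ arcs.
\item[(b)] If there are~$k$ polynomials in~$x$ such that every entry of~$J_D(x)$ is a polynomial in them, then~$\dim(D)\le k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to renaming and isolated vertices, there are finitely many graphs with at most~$\rep(D)$ arcs. The image of~$J_D$ is thus covered by the images of finitely many polynomial maps, each in at most~$\rep(D)$ variables. This gives~$\dim(D)\le\rep(D)$. The graph left by an elimination sequence represents~$J_D(x)$ for every~$x$, which gives the rest of~(a). In~(b), the map~$J_D$ factors through~$\RR^k$, so its derivative has rank at most~$k$.
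\end{proof}

The second fact says that small representations produce few zero patterns. Its proof is the argument of R\'onyai, Babai, and Ganapathy~\cite{RBG01}, which we repeat because we need it for Zariski closures. The \emph{support} of a matrix on a set~$T$ of positions is the set of positions in~$T$ at which it is nonzero.

\begin{proposition}\label{prop:count}
Consider matrices of a fixed format with~$\tau$ rows and columns in total, and let~$T$ be a set of positions. Let~$W_\beta$ be the Zariski closure of~$\{M:\size(M)\le\beta\}$. The number of supports on~$T$ of matrices in~$W_\beta$ is at most
\[
  \big((\tau+2\beta)^2+1\big)^\beta\,\big(\beta|T|+1\big)^\beta .
\]
\end{proposition}

\begin{proof}
A representation with at most~$\beta$ arcs needs at most~$\tau+2\beta$ vertices, so the first factor bounds the number of underlying graphs. Fix one of them, and let~$F$ be the map from its labels to the represented matrix. The entries of~$F$ have degree at most~$\beta$ in at most~$\beta$ variables. It suffices to show that the second factor bounds the number of supports in the Zariski closure~$W$ of the image of~$F$.

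Let~$M_1,\dots,M_k\in W$ have distinct supports~$T_1,\dots,T_k$, and let~$g_i(M)$ be the product of the entries of~$M$ at the positions in~$T_i$. Then~$g_i(M_j)\ne0$ exactly if~$T_i\subseteq T_j$. Suppose that~$\sum_i\lambda_i\,g_i\circ F=0$ with some~$\lambda_i\ne0$. Then~$\sum_i\lambda_ig_i$ vanishes on~$W$. Choose~$j$ such that~$T_j$ is minimal subject to~$\lambda_j\ne0$. Evaluating at~$M_j$ gives~$\lambda_jg_j(M_j)=0$, which is false. So the polynomials~$g_i\circ F$ are linearly independent. They have degree at most~$\beta|T|$, and hence~$k\le(\beta|T|+1)^\beta$.
\end{proof}

The third fact is an invariant of edge elimination that holds for sequences of any length.

\begin{proposition}\label{prop:pieces}
Let~$D'$ arise from~$D$ by edge eliminations. There is a set of paths of~$D$, called \emph{pieces}, such that the arcs of~$D'$ are exactly the pairs of ends of pieces, and every source--sink path of~$D$ is a concatenation of pieces in exactly one way.
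\end{proposition}

\begin{proof}
Regard the labels of~$D$ as variables. By induction on the number of eliminations, the label of each arc~$(u,v)$ of~$D'$ is a nonempty sum of weights of $u$--$v$ paths of~$D$. Let the pieces be the paths that occur in these sums. Now expand~\eqref{eq:bauer} for~$D'$. Each term belongs to a sequence of pieces that concatenate to a source--sink path of~$D$, and it equals the weight of that path. Every such sequence contributes at least one term. Since the Jacobian is unchanged and distinct paths have distinct monomials as weights, each source--sink path arises exactly once.
\end{proof}

\section{Scarcity Cannot Always Be Exploited}

This section contains our main result. It gives graphs that have few degrees of freedom and yet are, up to a constant factor, their own smallest representations.

\begin{theorem}\label{thm:lower}
There is a constant~$c>0$ such that for every~$L\ge5$ there is a DAG~$D$ of depth~$L$ with~$m\le L^{1/c}$ arcs and
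\[
  \dim(D)\le\frac{6m}{L}\qquad\text{and}\qquad\rep(D)\ge cm .
\]
Moreover, for all labelings~$x$ outside a set of measure zero, $J_D(x)$ is not even a limit of matrices of size less than~$cm$.
\end{theorem}

In particular, these graphs satisfy~$\rep(D)=\Omega(L\dim(D))$ and~$\dim(D)\le6m^{1-c}$.

The idea is to make the Jacobian record much more about the shape of the graph than about its labels. The graph consists of~$R$ long paths, called routes, which meet in vertices called hubs. The Jacobian depends on the labels only through~$O(R)$ quantities. Nevertheless, for a suitable labeling, its zero pattern tells which hubs each route visits. This amounts to~$\Omega(LR\log R)$ bits, and \cref{prop:count} allows only~$O(\log R)$ bits per arc.

We need a system of lines along which the routes can run without creating unwanted paths. We obtain it from convexity, in the tradition of Behrend~\cite{Behrend46} and of Hesse's graphs with unique paths~\cite{Hesse03}. Let~$k\ge4$, let~$p=k^{10}$, and let~$G=\mathbb Z_p^5$. For a \emph{direction}~$v\in[k^2]$ and for~$i\in[k+1]$, put
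\[
  \delta_i(v)=(v,\;v^2,\;v^3,\;v^4,\;iv)\in G .
\]
A \emph{line} is a pair~$\ell=(g,v)\in G\times[k^2]$. Its position in \emph{layer}~$j\in\{0,\dots,k+1\}$ is~$\ell(j)=g+\sum_{i=1}^{j}\delta_i(v)$. A \emph{hub} is an element of~$[k]\times G$, and~$\ell$ \emph{passes through} the~$k$ hubs~$(j,\ell(j))$ with~$j\in[k]$. Exactly one line of each direction passes through a given hub. Two distinct lines share at most one hub, since for~$j<j'$ the first coordinate of~$\ell(j')-\ell(j)$ determines the direction of~$\ell$.

\begin{proposition}\label{prop:lines}
Let~$\ell$ and~$\ell'$ be lines, possibly equal, that have directions~$v$ and~$v'$ and pass through a common hub in layer~$j$. If~$v_1,\dots,v_{k+1}$ are directions with~$\ell(0)+\sum_i\delta_i(v_i)=\ell'(k+1)$, then~$v_i=v$ for all~$i\le j$ and~$v_i=v'$ for all~$i>j$.
\end{proposition}

\begin{proof}
Let~$v_i^*=v$ for~$i\le j$ and~$v^*_i=v'$ for~$i>j$. Since~$\ell(j)=\ell'(j)$, we have~$\sum_i\delta_i(v_i)=\sum_i\delta_i(v_i^*)$. Each coordinate of either sum is at most~$(k+1)k^8<p$ when computed over the integers, so equality holds over the integers too. By the first four coordinates, $\sum_if(v_i)=\sum_if(v_i^*)$ for every polynomial~$f$ of degree at most four. Taking~$f(y)=(y-v)^2(y-v')^2$ shows that~$v_i\in\{v,v'\}$ for all~$i$. This settles the case~$v=v'$.

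If~$v\ne v'$, the first coordinate shows that the set~$\{i:v_i=v\}$ has~$j$ elements. The fifth coordinate shows that its elements add up to~$1+\dots+j$. Thus this set is~$[j]$.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
We construct a family of DAGs, bound the dimension of each member, and then show that some member has no small representation.

\medskip\noindent\emph{Parameters.}
Let~$\rho=L-3$ and~$k=\rho^2$, and take the lines and hubs defined above. There are~$N=k^2|G|=k^{52}$ lines and~$N/k$ hubs. Fix a bijection between the directions and~$[k]\times[k]$, and write~$(\row(\ell),\col(\ell))$ for the pair that corresponds to the direction of~$\ell$. Divide the layers~$1,\dots,k$ into~$\rho$ intervals of length~$\rho$.

Let~$\lambda=\lceil\log_2N\rceil$ and~$h=16\lambda$. We assign a set~$Z_r\subseteq[h]$ to each hub~$r$ such that
\begin{equation}\label{eq:design}
  |Z_{r'}\setminus Z_r|\ge\lambda\qquad\text{for all hubs }r\ne r'.
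\end{equation}
This is a design of the kind used by Nisan and Wigderson~\cite{NW94}. To see that it exists, choose the sets independently and uniformly. For~$Y=|Z_{r'}\setminus Z_r|$, the expectation of~$2^{-Y}$ is~$(7/8)^{16\lambda}<8^{-\lambda}$. By Markov's inequality, $Y<\lambda$ has probability less than~$4^{-\lambda}\le N^{-2}$, and a union bound gives~\eqref{eq:design}. We write~$\overline Z_r=[h]\setminus Z_r$.

A \emph{copy} is a triple~$\kappa=(y,y',z)\in[k]\times[k]\times\{0,1\}^h$. There will be one route for each line and each copy, so the number of routes is
\[
  R=Nk^22^h .
\]
Since~$2^h\le(2N)^{16}$ and~$\rho\ge2$, we have~$R\le\rho^\gamma$ for an absolute constant~$\gamma$; the value~$\gamma=1800$ suffices. A \emph{selection}~$\varphi$ chooses, for each line~$\ell$ and each copy~$\kappa$, one layer from each of the~$\rho$ intervals. We say that~$(\ell,\kappa)$ \emph{visits} the hubs of~$\ell$ in the chosen layers and \emph{skips} the other hubs of~$\ell$. There are~$\rho^{\rho R}$ selections.

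\medskip\noindent\emph{Construction.}
For a selection~$\varphi$, the DAG~$D^\varphi$ has the following vertices.
\begin{itemize}
\item For each hub~$r$, all~$i,y\in[k]$, and each~$\zeta\in\{0,1\}^{Z_r}$, there is a source~$s(r,i,y,\zeta)$.
\item For each hub~$r$, all~$j,y'\in[k]$, and each~$\zeta'\in\{0,1\}^{\overline Z_r}$, there is a sink~$t(r,j,y',\zeta')$.
\item For each line~$\ell$, each~$y\in[k]$, and each~$z\in\{0,1\}^h$, there are vertices~$\vin(\ell,y,z)$ and~$\vout(\ell,y,z)$.
\item For each hub~$r$ and each copy~$\kappa$, there is a vertex~$r^\kappa$, provided that some~$(\ell,\kappa)$ visits~$r$.
\end{itemize}
The arcs are of four kinds.
\begin{itemize}
\item Let~$\ell$ be a line, let~$\kappa=(y,y',z)$ be a copy, and let~$r_1,\dots,r_\rho$ be the hubs visited by~$(\ell,\kappa)$ in the order of their layers. We add the path
\[
 \vin(\ell,y,z)\to r_1^\kappa\to\dots\to r_\rho^\kappa\to\vout(\ell,y',z),
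\]
which is the \emph{route} of~$(\ell,\kappa)$.
\item For each line~$\ell$, each hub~$r$ of~$\ell$, and all~$y$ and~$z$, we add an \emph{entry arc} from~$s(r,\row(\ell),y,z|_{Z_r})$ to~$\vin(\ell,y,z)$.
\item For each line~$\ell$, each hub~$r$ of~$\ell$, and all~$y'$ and~$z$, we add an \emph{exit arc} from~$\vout(\ell,y',z)$ to~$t(r,\col(\ell),y',z|_{\overline Z_r})$.
\item For each vertex~$r^\kappa$ with~$\kappa=(y,y',z)$ and each~$j\in[k]$, we add a \emph{correction arc} from~$r^\kappa$ to~$t(r,j,y',z|_{\overline Z_r})$.
\end{itemize}
The sources and sinks do not depend on~$\varphi$. Each arc between two hub vertices leads from one interval of layers to the next, so~$D^\varphi$ is a DAG of depth~$\rho+3=L$. The routes are arc-disjoint because distinct lines share at most one hub. There are~$R$ entry arcs, $R$ exit arcs, and at most~$R$ correction arcs. Hence
\begin{equation}\label{eq:arcs}
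  LR\le m\le(L+1)R\le3\rho R .
\end{equation}
Every source--sink path starts with an entry arc, continues along route arcs of a single copy, and ends with an exit arc or a correction arc. We say that it \emph{runs in} that copy.

\medskip\noindent\emph{The entries of the Jacobian.}
Consider a source~$s=s(r,i,y,\zeta)$ and a sink~$t=t(r',j,y',\zeta')$. Every $s$--$t$ path runs in a copy~$(y,y',z)$ with
\begin{equation}\label{eq:z}
  z|_{Z_r}=\zeta\qquad\text{and}\qquad z|_{\overline Z_{r'}}=\zeta' .
\end{equation}

If~$r\ne r'$, we call~$(t,s)$ a \emph{cross position}. The pair~$(\zeta,\zeta')$ in~\eqref{eq:z} does not depend on the coordinates of~$z$ in~$Z_{r'}\setminus Z_r$. By~\eqref{eq:design}, at most~$2^h/N$ pairs~$(\zeta,\zeta')$ therefore admit a solution~$z$. There are~$Nk$ choices for each of~$(r,i,y)$ and~$(r',j,y')$. So the number of cross positions whose entry is not identically zero is at most
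\begin{equation}\label{eq:cross}
  (Nk)^2\cdot2^h/N=R .
\end{equation}

If~$r=r'$, we call~$(t,s)$ a \emph{test position}. Now~\eqref{eq:z} has exactly one solution, so all $s$--$t$ paths run in the same copy~$\kappa=(y,y',z)$. Let~$\ell$ be the unique line through~$r$ with~$\row(\ell)=i$ and~$\col(\ell)=j$. In this way, the test positions correspond bijectively to the~$kR$ triples~$(\ell,\kappa,r)$ in which~$r$ is a hub of~$\ell$.

Let~$f_{r,\kappa,i}$ be the path sum from~$s$ to~$r^\kappa$, and let~$g_{r,\kappa,j}$ be the path sum from~$r^\kappa$ to~$t$. Both are zero if~$r^\kappa$ is absent. The notation is justified because~$(r,\kappa,i)$ determines~$s$ and~$(r,\kappa,j)$ determines~$t$. Let~$w_{\ell,\kappa}$ be the weight of the route of~$(\ell,\kappa)$. Let~$e$ be the entry arc from~$s$ to~$\vin(\ell,y,z)$, and let~$e'$ be the exit arc from~$\vout(\ell,y',z)$ to~$t$. We claim that
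\begin{equation}\label{eq:entry}
  J_{D^\varphi}(x)_{t,s}=f_{r,\kappa,i}\,g_{r,\kappa,j}+
  \begin{cases}
    x_e\,w_{\ell,\kappa}\,x_{e'}&\text{if $(\ell,\kappa)$ skips~$r$,}\\
    0&\text{if $(\ell,\kappa)$ visits~$r$.}
  \end{cases}
\end{equation}
\Cref{fig:entry} shows the two contributions.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=Latex,v/.style={circle,draw,inner sep=2.5pt}]
  \node[v,label=left:$s$] (s) at (0,0) {};
  \node[v,label=right:$t$] (t) at (12,0) {};
  \node[v,label=above:{$\vin(\ell,y,z)$}] (a0) at (2,1) {};
  \node[v,label=above:{$\vout(\ell,y',z)$}] (a4) at (10,1) {};
  \node[v] (b0) at (2,-1) {};
  \node[v] (b4) at (10,-1) {};
  \node[v,fill=gray] (a1) at (4,1) {};
  \node[v,fill=gray] (a2) at (6.6,1) {};
  \node[v,fill=gray] (a3) at (8,1) {};
  \node[v,fill=gray] (b1) at (4,-1) {};
  \node[v,fill=black,label=below:$r^\kappa$] (b2) at (6,-1) {};
  \node[v,fill=gray] (b3) at (8,-1) {};
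  \draw[->] (s) -- node[above] {$e$} (a0);
  \draw[->] (a4) -- node[above] {$e'$} (t);
  \draw[->] (s) -- (b0);
  \draw[->] (b4) -- (t);
  \foreach \i/\j in {0/1,1/2,2/3,3/4}{\draw[->] (a\i) -- (a\j); \draw[->] (b\i) -- (b\j);}
  \draw[->,dashed] (b2) to[bend left=10] (t);
\end{tikzpicture}
\caption{The paths behind a test position when~$(\ell,\kappa)$ skips~$r$. The upper path follows the route of~$(\ell,\kappa)$. All other $s$--$t$ paths contain~$r^\kappa$, and the dashed correction arc can cancel them.}
\label{fig:entry}
\end{figure}

The paths through~$r^\kappa$ contribute the first term. Now let~$P$ be an $s$--$t$ path that avoids~$r^\kappa$. It cannot end with a correction arc, since the only such arc from copy~$\kappa$ to~$t$ starts at~$r^\kappa$. So~$P$ leads along route arcs from some~$\vin(\ell_1,y,z)$ to some~$\vout(\ell_2,y',z)$. Here both~$\ell_1$ and~$\ell_2$ pass through~$r$, and~$\row(\ell_1)=i$ and~$\col(\ell_2)=j$.

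Regard these two vertices as lying in layers~$0$ and~$k+1$, at positions~$\ell_1(0)$ and~$\ell_2(k+1)$. Each route arc of~$P$ advances along its line from one layer to a later one. Splitting these arcs into steps of one layer yields directions~$v_1,\dots,v_{k+1}$ to which \cref{prop:lines} applies. The direction can change only at a hub vertex of~$P$. If~$\ell_1\ne\ell_2$, these lines have different directions, and the proposition forces a change at~$r$. This is impossible as~$P$ avoids~$r^\kappa$. Hence~$\ell_1=\ell_2=\ell$, and by the proposition all steps have the direction of~$\ell$. Thus~$P$ consists of~$e$, the route of~$(\ell,\kappa)$, and~$e'$. This path avoids~$r^\kappa$ exactly if~$(\ell,\kappa)$ skips~$r$, which proves~\eqref{eq:entry}.

\medskip\noindent\emph{The dimension is small.}
By~\eqref{eq:entry}, every entry of the Jacobian is a polynomial in the members of six families: the route weights~$w_{\ell,\kappa}$, the labels of entry arcs, the labels of exit arcs, the sums~$f_{r,\kappa,i}$, the sums~$g_{r,\kappa,j}$, and the nonzero entries at cross positions. The first three families have~$R$ members each. The next two have~$(N/k)\cdot k^22^h\cdot k=R$ members each, and the last has at most~$R$ members by~\eqref{eq:cross}. \Cref{prop:dim}(b) and~\eqref{eq:arcs} give
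\[
  \dim(D^\varphi)\le6R\le6m/L\qquad\text{for every selection }\varphi .
\]

\medskip\noindent\emph{Some selection has no small representation.}
Give the label~$1$ to all arcs of~$D^\varphi$ other than correction arcs. Give each correction arc~$(r^\kappa,t)$ the label~$-\pi$, where~$\pi$ is the number of other $r^\kappa$--$t$ paths. These other paths contain no correction arc, so all sums~$g_{r,\kappa,j}$ become zero. Let~$M_\varphi$ be the resulting Jacobian. By~\eqref{eq:entry}, its entry at the test position of~$(\ell,\kappa,r)$ is~$1$ if~$(\ell,\kappa)$ skips~$r$, and~$0$ otherwise. Therefore the~$\rho^{\rho R}$ matrices~$M_\varphi$ have pairwise distinct supports on the set~$T$ of test positions.

Apply \cref{prop:count} with~$\beta=\lfloor\rho R/(10\gamma)\rfloor$. We have~$\tau\le2R$, $|T|=kR\le R^2$, $\beta\le R^2$, and~$R\ge34$. The number of supports of matrices in~$W_\beta$ is thus at most
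\[
  (17R^4\cdot2R^4)^\beta\le R^{9\beta}\le\rho^{9\rho R/10}<\rho^{\rho R}.
\]
So there is a selection~$\varphi$ with~$M_\varphi\notin W_\beta$. Indeed, all but a fraction~$\rho^{-\rho R/10}$ of the selections have this property. Let~$D=D^\varphi$ and~$c=1/(30\gamma)$. By~\eqref{eq:arcs},
\[
  \rep(D)\ge\beta+1\ge\frac{\rho R}{10\gamma}\ge cm
  \qquad\text{and}\qquad
  m\le3\rho^{\gamma+1}\le L^{1/c}.
\]

Finally, some polynomial~$Q$ vanishes on~$W_\beta$ but not at~$M_\varphi$. Then~$Q(J_D(x))$ is a nonzero polynomial in~$x$, so its zero set has measure zero. For every other~$x$, the matrix~$J_D(x)$ lies outside the closed set~$W_\beta$, which contains all matrices of size less than~$cm$.
\end{proof}

The polynomial gap does not rely on large in-degrees. Replacing the arcs into each vertex by a binary tree leaves the set of Jacobians unchanged and at most doubles the number of arcs. So the gap also occurs for programs whose elementary operations have at most two arguments.

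\section{\MEC{} is Hard to Approximate}

We now turn to eliminations. Both of our reductions start from the following variant of satisfiability.

\defproblem{Aligned Sat}
{A CNF formula whose variables are partitioned into classes~$1,2,3$. Each clause has two or three variables, all from different classes, and is either \emph{positive} (no variable is negated) or \emph{negative} (every variable is negated).}
{Is the formula satisfiable?}

This problem is \NP-hard by a reduction from \textsc{3-Sat}~\cite{GJ79}. For each original variable~$v$ and each~$i\in[3]$, put two new variables~$v_i$ and~$\bar v_i$ into class~$i$. Add the clauses~$(v_i\vee\bar v_j)$ and~$(\neg v_i\vee\neg\bar v_j)$ for all~$i\ne j$. They hold exactly if~$v_1,v_2,v_3$ have one truth value and~$\bar v_1,\bar v_2,\bar v_3$ have the other. Then make each original clause positive by replacing its $i$th literal, $v$ or~$\neg v$, by~$v_i$ or~$\bar v_i$, respectively.

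Each reduction builds a small graph and then blows it up so that certain arcs become very expensive. A \emph{template} is a DAG~$B$ with a finite set~$\Lambda(p)$ of coordinates for each vertex~$p$, subject to one condition: a coordinate that belongs to both ends of a path belongs to all of its vertices. Let~$\omega(p,p')=|\Lambda(p)\cup\Lambda(p')|$. For a positive integer~$q$, the \emph{blow-up}~$B[q]$ has the vertices~$(p,\xi)$ with~$p\in V(B)$ and~$\xi\in[q]^{\Lambda(p)}$. Two vertices~$(p,\xi)$ and~$(p',\xi')$ are \emph{compatible} if~$\xi$ and~$\xi'$ agree on~$\Lambda(p)\cap\Lambda(p')$. They are joined by an arc if they are compatible and~$(p,p')$ is an arc of~$B$.

We say that~$(p,\xi)$ lies \emph{over}~$p$, and we use the same word for pairs and paths. The sources and sinks of~$B[q]$ are the vertices over those of~$B$, and the two graphs have the same depth. An assignment~$\xi$ of values in~$[q]$ to all coordinates defines a \emph{slice}, consisting of the vertices~$(p,\xi|_{\Lambda(p)})$ for~$p\in V(B)$. Each slice induces a graph isomorphic to~$B$. Given an integer threshold~$\theta$, we call a pair~$(p,p')$ \emph{light} if~$\omega(p,p')\le\theta$ and \emph{heavy} otherwise.

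\begin{proposition}\label{prop:blowup}
Let~$B$ be a template with~$\nu$ vertices, and let~$D'$ arise from~$B[q]$ by eliminations.
\begin{enumerate}
\item[(a)] At most~$\nu^2q^\theta$ pairs of vertices of~$B[q]$ are connected by a path and lie over a light pair. In particular, if all arcs of~$D'$ lie over light pairs, then~$D'$ has at most~$\nu^2q^\theta$ arcs.
\item[(b)] If~$D'$ has fewer than~$q^{\theta+1}$ arcs, then some slice contains no arc of~$D'$ over a heavy pair.
\end{enumerate}
\end{proposition}

\begin{proof}
By the condition on templates, the ends of a path in~$B[q]$ are compatible. There are~$q^{\omega(p,p')}$ compatible pairs over~$(p,p')$, and every arc of~$D'$ joins the ends of a path. This gives~(a). A uniformly random slice contains a given arc over a heavy pair with probability at most~$q^{-\theta-1}$, so~(b) follows from a union bound.
\end{proof}

\begin{theorem}\label{thm:vertex}
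For every~$\varepsilon\in(0,1/5)$, it is \NP-hard to approximate \MEC{} under vertex elimination within a factor of~$n^{1/5-\varepsilon}$, even on DAGs of depth at most five.
\end{theorem}

\begin{proof}
Given an instance of \textsc{Aligned Sat}, we build a DAG~$B$ as follows; see \cref{fig:template}. For each positive clause, we create a path that starts at a new source of \emph{type}~$a$, has one vertex of type~$u$ for each variable of the clause, and ends at a new sink of type~$t$. For each negative clause, we create such a path with the types~$s$, $w$, and~$a'$ in place of~$a$, $u$, and~$t$. On each of these \emph{clause paths}, the variables appear in increasing order of their classes. We then add a \emph{conflict arc} from each $u$-vertex to each $w$-vertex of the same variable. The depth of~$B$ is at most five.

A \emph{valid choice} consists of one inner vertex from each clause path such that no conflict arc joins two chosen vertices. It amounts to picking one literal from each clause without picking complementary literals. Hence a valid choice exists exactly if the formula is satisfiable.

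\begin{figure}[t]
\centering
\begin{tikzpicture}[>=Latex,v/.style={circle,draw,inner sep=0pt,minimum size=7mm}]
  \node[v] (p0) at (0,0) {$a$};
  \node[v] (p4) at (8,0) {$t$};
  \node[v] (n0) at (0,-1.5) {$s$};
  \node[v] (n4) at (8,-1.5) {$a'$};
  \node[v,dashed] (b) at (4,1.4) {$b$};
  \node[v,dashed] (bb) at (4,-2.9) {$b'$};
  \foreach \i in {1,2,3}{
    \node[v] (p\i) at (2*\i,0) {$u$};
    \node[v] (n\i) at (2*\i,-1.5) {$w$};
    \draw[->,dashed] (b) -- (p\i);
    \draw[->,dashed] (n\i) -- (bb);}
  \foreach \i/\j in {0/1,1/2,2/3,3/4}{\draw[->] (p\i) -- (p\j); \draw[->] (n\i) -- (n\j);}
  \draw[->,very thick] (p2) -- (n2);
\end{tikzpicture}
\caption{The template for a positive clause (top) and a negative clause (bottom) that share their variable of class~$2$. Vertices are marked with their types, and the conflict arc is bold. The dashed part is used only for edge elimination.}
\label{fig:template}
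\end{figure}

Take sets~$U_1\subset\dots\subset U_5$ and~$W_1\subset\dots\subset W_5$ with~$|U_i|=|W_i|=i$ and~$U_5\cap W_5=\emptyset$, and two further coordinates~$\alpha$ and~$\alpha'$. We assign coordinates by type, where~$i$ is the class of the variable:
\[
\begin{array}{c|cccccc}
\text{type}&a&u&t&s&w&a'\\\hline
\Lambda&\{\alpha\}&U_{i+1}&U_5&W_5&W_{5-i}&\{\alpha'\}
\end{array}
\]
The sets grow along positive clause paths (after the source) and shrink along negative ones (before the sink), and no path leads from a negative clause to a positive one. So this is a template. Let~$\theta=5$.

We determine the heavy pairs that are connected by a path. A $u$-vertex of class~$i$ and a $w$-vertex of class~$j$ have~$\omega=6+i-j$. If a path connects them, then~$i\le j$, with equality only if the path is a single conflict arc. The two ends of a clause path have~$\omega=6$, and the clause path is the only path between them. All other connected pairs have types~$(a,u)$, $(u,u)$, $(u,t)$, $(a,w)$, $(a,a')$, $(u,a')$, $(s,w)$, $(w,w)$, or~$(w,a')$, and these are light.

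Let~$\nu=|V(B)|$, let~$q=\nu^{\lceil1/\varepsilon\rceil}$, and let~$D=B[q]$. This graph has~$n\le\nu q^5$ vertices and can be built in polynomial time.

Suppose first that there is a valid choice. Let~$X$ consist of all internal vertices of~$D$ that do not lie over a chosen vertex. No arc of~$D_X$ lies over a conflict arc, since one end of each conflict arc is not chosen. No arc of~$D_X$ lies over the ends of a clause path, since that path contains a chosen vertex. By \cref{prop:blowup}(a), $D_X$ has at most~$\nu^2q^5$ arcs.

Conversely, suppose that some~$D_X$ has fewer than~$q^6$ arcs. Take a slice as in \cref{prop:blowup}(b) and identify it with~$B$. Each clause path has an inner vertex outside~$X$, as otherwise its ends would be adjacent in~$D_X$. No conflict arc has both ends outside~$X$, as otherwise it would be an arc of~$D_X$. So there is a valid choice.

The optimum is therefore at most~$\nu^2q^5$ if the formula is satisfiable, and at least~$q^6$ otherwise. The theorem follows because~$n^{1/5-\varepsilon}\le\nu q^{1-5\varepsilon}\le q/\nu^4<q/\nu^2$.
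\end{proof}

Edge eliminations can remove a conflict arc while keeping both of its ends, so the next proof needs a different source of conflict. It comes from the uniqueness in \cref{prop:pieces}.

\begin{theorem}\label{thm:edge}
For every~$\varepsilon\in(0,1/5)$, it is \NP-hard to approximate \MEC{} under edge elimination within a factor of~$n^{1/5-\varepsilon}$, even on DAGs of depth at most five.
\end{theorem}

\begin{proof}
Take the DAG from the previous proof. Add a source~$b$ with an arc to every $u$-vertex and a sink~$b'$ with an arc from every $w$-vertex, and call the result~$B$. Its depth is still at most five. Take disjoint sets~$C,U,W$ with~$|C|=3$ and~$|U|=|W|=2$, and six further coordinates~$\alpha_1,\dots,\alpha_6$. We now assign coordinates as follows:
\[
\begin{array}{c|cccc}
\text{type}&a&u&t&b\\\hline
\Lambda&C\cup\{\alpha_1\}&C\cup U&U\cup\{\alpha_2\}&U\cup\{\alpha_3\}\\[6pt]
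\text{type}&a'&w&s&b'\\\hline
\Lambda&C\cup\{\alpha_4\}&C\cup W&W\cup\{\alpha_5\}&W\cup\{\alpha_6\}
\end{array}
\]
All internal vertices have the coordinates in~$C$. A path whose ends both have the coordinates in~$U$ has only $u$-vertices inside, and likewise for~$W$. No path has the same~$\alpha_i$ at both ends. So this is a template. The construction has a \emph{mirror symmetry}, which reverses all arcs and exchanges the two rows of the table.

Let~$\theta=6$. Pairs of the following types, and their mirror images, are
\begin{align*}
\text{light:}\quad&(a,u),\ (b,u),\ (u,t),\ (b,t),\ (a,w),\ (a,a'),\ (b,b');\\
\text{heavy:}\quad&(a,t),\ (u,w),\ (a,b'),\ (u,b').
\end{align*}
Define~$\nu$, $q$, and~$D=B[q]$ as before. Again~$n\le\nu q^5$. By the same calculation as above, it suffices to show that the optimum is at most~$\nu^2q^6$ if there is a valid choice, and at least~$q^7$ otherwise.

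Suppose that there is a valid choice. To eliminate a pair~$(p,p')$ will mean to eliminate, one by one, all current arcs over it. Front-eliminating~$(p,p')$ creates arcs over~$(p,p'')$ only if there are arcs over~$(p',p'')$, and symmetrically for back elimination. We can thus follow the process in~$B$. It has three steps.
\begin{enumerate}
\item Let~$(a,u_1,\dots,u_r,t)$ be a positive clause path with chosen vertex~$u_j$. Back-eliminate~$(u_i,t)$ for~$i=r,r-1,\dots,j+1$. The in-neighbors of~$t$ are then among~$u_j$ and~$b$. Next, back-eliminate~$(u_i,u_{i+1})$ for~$i=1,\dots,r-1$. The in-neighbors of each~$u_i$ are then among~$a$ and~$b$. Do this for all positive clauses, and do the mirror image for all negative clauses. Apart from the conflict arcs, only light pairs now carry arcs.
\item For each $u$-vertex~$u$ that is not chosen, front-eliminate~$(a,u)$. All out-neighbors of~$u$ have type~$w$, so this creates only pairs of type~$(a,w)$. Then, for each $w$-vertex~$w$ that is not chosen, back-eliminate~$(w,a')$. This creates only pairs of types~$(u,a')$ and~$(a,a')$. Now~$b$ is the only in-neighbor of each unchosen $u$-vertex, and~$b'$ is the only out-neighbor of each unchosen $w$-vertex.
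\item Treat the conflict arcs~$(u,w)$ in turn. If~$u$ is not chosen, front-eliminate~$(u,w)$, which creates only pairs of types~$(u,a')$ and~$(u,b')$. Then back-eliminate~$(u,b')$, which creates only~$(b,b')$. If~$u$ is chosen, then~$w$ is not, and we do the mirror image. This step gives no $u$-vertex a new in-neighbor and no $w$-vertex a new out-neighbor, so the same reasoning applies to every conflict arc.
\end{enumerate}
In the end, all arcs lie over light pairs. By \cref{prop:blowup}(a), there are at most~$\nu^2q^6$ of them.

Conversely, suppose that edge eliminations turn~$D$ into a graph with fewer than~$q^7$ arcs. Take the pieces from \cref{prop:pieces} and a slice as in \cref{prop:blowup}(b), and identify the slice with~$B$. Then no piece within~$B$ has a heavy pair of ends. In particular, no clause path is a piece. On each clause path, choose an inner vertex at which its decomposition into pieces has a break. We show that this choice is valid.

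Assume that a conflict arc~$e=(u,w)$ joins two chosen vertices. Let~$P$ be the part of the clause path of~$u$ from its source to~$u$, and let~$P'$ be the part of the clause path of~$w$ from~$w$ to its sink. Both are concatenations of pieces. Consider the source--sink path formed by~$P$, $e$, and the arc~$(w,b')$. In its decomposition, the piece containing~$e$ starts at a vertex of type~$a$ or~$u$ and ends at~$w$ or~$b'$. Of the four possible types, only~$(a,w)$ is light. So~$Pe$ is a piece, and by the mirror argument so is~$eP'$.

The source--sink path~$PeP'$ now has two decompositions. One consists of~$Pe$ followed by the pieces of~$P'$, and the other consists of the pieces of~$P$ followed by~$eP'$. Only the first has a break at~$w$, so they differ. This contradicts \cref{prop:pieces}.
\end{proof}

\section{Algorithms}

It remains to match \cref{thm:lower}. The Jacobian is an affine function of the labels on any set of arcs that meets each path at most once. Gaussian elimination can therefore remove the redundant arcs of such a set. Rerouting~\cite{GV05,GW08} uses linear algebra in a similar spirit, but locally.

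\begin{theorem}\label{thm:upper}
Given a DAG~$D$ of depth~$L$ and a labeling~$x$, one can compute a labeling~$x'$ with~$J_D(x')=J_D(x)$ that has at most~$L\dim(D)$ nonzero labels, using polynomially many arithmetic operations and zero tests. In particular, $\rep(D)\le L\dim(D)$.
\end{theorem}

\begin{proof}
Let the \emph{level} of a vertex be the largest number of arcs on a path ending in it, and let~$A_i$ be the set of arcs whose head has level~$i$. The sets~$A_1,\dots,A_L$ partition the arcs, and each path contains at most one arc from each of them. We process these sets in order.

When we process~$A_i$, we keep all other labels at their current values. The Jacobian then has the form
\[
  M_0+\sum_{e\in A_i}x_eM_e ,
\]
where~$M_0$ and the matrices~$M_e$ do not depend on the labels in~$A_i$. For~$e=(u,v)$, the entry of~$M_e$ for a source~$s$ and a sink~$t$ is the path sum from~$s$ to~$u$ times the path sum from~$v$ to~$t$. All these sums can be computed in topological order.

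The matrix~$M_e$ is the partial derivative of~$J_D$ with respect to~$x_e$ at the current labeling. Hence these matrices span a space of dimension at most~$\dim(D)$. We select a basis among them and express~$\sum_{e\in A_i}x_eM_e$ in that basis. The coefficients become the new labels of the basis arcs, and all other arcs in~$A_i$ receive the label zero. This preserves the Jacobian, and later steps do not change the labels in~$A_i$. Deleting the arcs with label zero at the end gives the claimed representation.
\end{proof}

The same procedure can be run over the field of rational functions in~$x$. It then yields a single subgraph, with labels that are rational functions of~$x$, which works for all labelings outside a set of measure zero.

By \cref{prop:dim}(a), the algorithm never returns more than~$L$ times as many arcs as an optimal elimination sequence. This is consistent with \cref{thm:vertex,thm:edge}, because its output need not be reachable by eliminations. In fact, it can be much smaller than anything that is.

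\begin{proposition}\label{prop:separation}
There are arbitrarily large DAGs of depth at most five on which every sequence of edge eliminations leaves~$\Omega(n^{7/5})$ arcs, while the algorithm of \cref{thm:upper} leaves~$O(n^{6/5})$ arcs.
\end{proposition}

\begin{proof}
Fix an unsatisfiable instance of \textsc{Aligned Sat}, let~$B$ be its template from the proof of \cref{thm:edge}, and let~$D=B[q]$ for growing~$q$. Then~$n=\Theta(q^5)$. The converse direction of that proof is valid for every~$q$, so edge eliminations leave at least~$q^7$ arcs.

We bound~$\dim(D)$. The pairs of types~$(a,a')$, $(b,t)$, $(b,b')$, and~$(s,b')$ are light. For entries of the Jacobian of types~$(a,t)$ and~$(a,b')$, group the paths by their last arc. For entries of types~$(s,a')$ and~$(b,a')$, group them by their first arc. Entries of type~$(s,t)$ are zero. In this way, every entry becomes a polynomial in path sums and labels that lie over light pairs. \Cref{prop:blowup}(a) and \cref{prop:dim}(b) give~$\dim(D)=O(q^6)$, and \cref{thm:upper} applies with~$L\le5$.
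\end{proof}

\section{Conclusion}

The number of degrees of freedom of a Jacobian determines the size of its smallest representation up to a factor of the depth, and this factor cannot be improved by more than a constant. At bounded depth, linear algebra exploits scarcity to within a constant factor, while eliminations can miss it by a polynomial factor and are hard to optimize even approximately.

Several questions remain. We have not tried to optimize the constant~$c$ in \cref{thm:lower}, which is very small. How large can~$\rep(D)$ be as a function of~$\dim(D)$ alone? It is also open whether the exponent~$1/5$ in \cref{thm:vertex,thm:edge} is optimal. Finally, \cref{thm:upper} counts exact arithmetic operations, and a numerically stable version would be of practical interest.

\begin{thebibliography}{99}
\small

\bibitem{Aksoy23}
S.~G. Aksoy, R.~Bennink, Y.~Chen, J.~Fr\'{\i}as, Y.~R. Gel, B.~Kay, U.~Naumann, C.~Ortiz Marrero, A.~V. Petyuk, S.~Roy, I.~Segovia-Dominguez, N.~Veldt, and S.~J. Young.
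Seven open problems in applied combinatorics.
\emph{Journal of Combinatorics}, 14(4):559--601, 2023.

\bibitem{Bauer74}
F.~L. Bauer.
Computational graphs and rounding error.
\emph{SIAM Journal on Numerical Analysis}, 11(1):87--96, 1974.

\bibitem{Behrend46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proceedings of the National Academy of Sciences}, 32(12):331--332, 1946.

\bibitem{BCDMS25}
M.~Bentert, A.~Crane, P.~G. Drange, Y.~Mizutani, and B.~D. Sullivan.
Structural Optimal Jacobian Accumulation and Minimum Edge Count are NP-complete under vertex elimination.
arXiv:2506.17521, 2025.

\bibitem{Crane26}
A.~Crane, P.~G. Drange, E.~Friedman, P.~D. Hovland, J.~H\"uckelheim, A.~Lyons, Y.~Mizutani, M.~Ottavy, and B.~D. Sullivan.
An evaluation of vertex elimination strategies for algorithmic differentiation.
arXiv:2605.24280, 2026.

\bibitem{GJ79}
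M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem{Griewank03}
A.~Griewank.
A mathematical view of automatic differentiation.
\emph{Acta Numerica}, 12:321--398, 2003.

\bibitem{GV05}
A.~Griewank and O.~Vogel.
Analysis and exploitation of Jacobian scarcity.
In \emph{Modeling, Simulation and Optimization of Complex Processes}. Springer, 2005.

\bibitem{GW08}
A.~Griewank and A.~Walther.
\emph{Evaluating Derivatives: Principles and Techniques of Algorithmic Differentiation}.
SIAM, second edition, 2008.

\bibitem{Hesse03}
W.~Hesse.
Directed graphs requiring large numbers of shortcuts.
In \emph{Proceedings of the 14th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2003.

\bibitem{LSU12}
A.~Lyons, I.~Safro, and J.~Utke.
Randomized heuristics for exploiting Jacobian scarcity.
\emph{Optimization Methods and Software}, 27(2), 2012.

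\bibitem{LU08}
A.~Lyons and J.~Utke.
On the practical exploitation of scarsity.
In \emph{Advances in Automatic Differentiation}. Springer, 2008.

\bibitem{MN12}
V.~Mosenkis and U.~Naumann.
On optimality preserving eliminations for the minimum edge count and optimal Jacobian accumulation problems in linearized DAGs.
\emph{Optimization Methods and Software}, 27(2), 2012.

\bibitem{Naumann02}
U.~Naumann.
Elimination techniques for cheap Jacobians.
In \emph{Automatic Differentiation of Algorithms: From Simulation to Optimization}. Springer, 2002.

\bibitem{NW94}
N.~Nisan and A.~Wigderson.
Hardness vs randomness.
\emph{Journal of Computer and System Sciences}, 49(2):149--167, 1994.

\bibitem{RBG01}
L.~R\'onyai, L.~Babai, and M.~K. Ganapathy.
On the number of zero-patterns of a sequence of polynomials.
\emph{Journal of the American Mathematical Society}, 14(3):717--735, 2001.

\end{thebibliography}
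\end{document}
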